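# One large jump suffices: a short proof of ergodicity for stable-driven SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhang proved exponential ergodicity for $dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dL_t$, where $L$ is rotationally invariant $\alpha$-stable, $0<\alpha<2$, and the coefficients are locally Hölder and dissipative. Their proof rests on heat kernel and gradient estimates. We give an elementary proof of the whole theorem. Restarting the process at its first large jump gives a Doeblin minorization on every ball. One resulting inequality for signed measures then yields existence, uniqueness and both convergence statements. The argument uses no continuity of the coefficients.

## 1. The theorem and earlier work

### Setting

Let $0<\alpha<2$ and $c>0$. Let $L$ be the symmetric stable process in $\mathbb R^d$ with Lévy measure $\Pi(dz)=2c|z|^{-d-\alpha}dz$. The equation

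$$dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dL_t,\qquad X_0=x, \tag{1}$$

has generator $\mathcal Lf=\langle b,\nabla f\rangle+\mathcal L_\sigma f$, where

$$\mathcal L_\sigma f(x)=c\int_{\mathbb R^d}\big[f(x+\sigma(x)z)+f(x-\sigma(x)z)-2f(x)\big]\frac{dz}{|z|^{d+\alpha}}.$$

Fix $r>-\alpha$ and $p\in((-r)\vee0,\alpha)$. Let $\omega=2\pi^{d/2}/\Gamma(d/2)$ be the area of the unit sphere, and put

$$V(x)=(1+|x|^2)^{p/2},\qquad \kappa=1+\frac rp>0,\qquad q_*=4c\,\omega\Big(\frac1{2-\alpha}+\frac1{p(\alpha-p)}\Big).$$

Matrices carry the operator norm. For a signed measure $\xi$, write $\|\xi\|=|\xi|(\mathbb R^d)$ and $\|\xi\|_V=\int V\,d|\xi|$. We make three assumptions.

**(A)** The coefficients are Borel, $\sigma(x)$ is invertible, and $b,\sigma,\sigma^{-1}$ are locally bounded.

**(D)** There are $c_0,c_1>0$ such that, for $|x|>1$,
$$\langle x,b(x)\rangle+q_*\|\sigma(x)\|^\alpha|x|^{2-\alpha}\le -c_0|x|^{2+r}+c_1 .$$

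**(M)** $(\mathbb P_x)_{x\in\mathbb R^d}$ is a strong Markov family of non-explosive weak solutions of (1). Its semigroup is $P_tf(x)=\mathbb E_xf(X_t)$.

**Theorem.** *Under* (A), (D) *and* (M), *the semigroup $(P_t)$ has exactly one invariant probability measure $\mu$. Moreover:*

(i) *If $r\ge0$, there are $C,\lambda>0$ such that $\|P_t(x,\cdot)-\mu\|_V\le Ce^{-\lambda t}V(x)$ for all $x\in\mathbb R^d$ and $t\ge 0$.*

(ii) *If $r>0$, there are $C,\lambda>0$ such that $\sup_x\|P_t(x,\cdot)-\mu\|\le Ce^{-\lambda t}$ for all $t\ge0$.*

### Relation to the theorem of Zhang and Zhang

This contains the main theorem of [13] (Theorem 1.2 of the arXiv version), for all its values of $\alpha$, $d$, $r$ and $p$.

- The generator in [13] is the one above, with $c=\alpha2^\alpha\Gamma(\frac{d+\alpha}2)/\big(\Gamma(\frac d2)\Gamma(\frac{2-\alpha}2)\big)$. The constant $q$ of [13] then equals $2^{1+\alpha}q_*$.
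- Their hypothesis $(\mathrm H_{\rm loc})$ is (A) together with local $\gamma$-Hölder continuity of $b$ and $\sigma$, where $\gamma\in((1-\alpha)^+,1]$.
- Their hypothesis $(\mathrm H^{r,q}_{\rm glo})$ is (D) with the larger left side
$$\langle x,b(x)\rangle+\varepsilon_0\ell_1(x)|x|+q\big(\|\sigma(x)\|+\varepsilon_0\ell_2(x)\big)^\alpha|x|^{2-\alpha},$$
where $\ell_1,\ell_2\geq 0$ are local Hölder constants.
- Their semigroup is defined by the unique weak solution of (1), which they take from [2]. This solution satisfies (M). The standard reason is recalled in the appendix.
- Their weight $1+|x|^p$ lies between $V$ and $2V$, and $\|\xi\|_V=\sup_{|\varphi|\le V}|\xi(\varphi)|$.

### Earlier proofs

The only earlier proof of the full theorem that I know is the one in [13]. It mollifies and truncates the coefficients and applies the heat kernel and gradient estimates of Menozzi and Zhang [11]. From these it derives the strong Feller property and, through estimates for the killed process and chaining, irreducibility. It then removes the mollification by weak convergence and applies the Krylov–Bogoliubov theorem and an ergodic theorem of Goldys and Maslowski.

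Several related results hold under other hypotheses.

- Xie and Zhang [12] use the heat kernel route for $\alpha>1$.
- Liang and Wang [7] construct a coupling for multiplicative Lévy noise.
- Lu and Zhao [10] treat time-periodic equations with $\alpha>1$ and locally Lipschitz coefficients. They use Harris' theorem, but obtain the minorization from killed heat kernel estimates.
- Cheng [3] obtains a minorization from one jump for one-dimensional switching equations with $C^2$ coefficients. He differentiates the endpoint of the path with respect to the jump size.
- The closest idea is regeneration at large jumps, due to Löcherbach and Rabiet [9] and developed by Löcherbach [8]. The argument in [8] assumes Lipschitz coefficients and jumps of finite variation. It uses a splitting construction and a control argument that steers the process to the regeneration set.

### What is new

We use the large-jump idea to get a fixed-time minorization directly (Lemma 2). The minorizing measure need not be identified: it only has to be independent of the starting point. So we need no information about the process after the jump, and only a moment bound before it.

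This removes the heat kernel estimates, the strong Feller property, irreducibility and the mollification. No coupling or control argument takes their place. The theorem also becomes more general: it covers any strong Markov solution with Borel coefficients, and the $\varepsilon_0$-terms disappear.

The Lyapunov function and the use of a power of $t$ as a weight come from [13]. Concavity shortens the computation. The contraction argument in Section 4 is that of Hairer and Mattingly [5], in the form given by Cañizo and Mischler [1]. We write it out, so no ergodic theorem is quoted. The only stochastic calculus we use is Itô's formula and the compensation formula for a Poisson random measure.

## 2. Moment bounds

**Lemma 1.** *There are constants $a,K,K_1>0$ such that, for all $t\ge0$,*

$$P_tV+a\int_0^tP_s(V^\kappa)\,ds\le V+aKt, \tag{2}$$

$$P_tV\le e^{-at}V+K\qquad\text{if } r\ge0, \tag{3}$$

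$$P_1V\le K_1\qquad\text{if } r>0. \tag{4}$$

*Proof.* Put $\rho=(1+|x|^2)^{1/2}$. The function $u\mapsto u^{p/2}$ is concave and subadditive, so

$$V(x+y)+V(x-y)-2V(x)\le2\big[(\rho^2+|y|^2)^{p/2}-\rho^p\big]\le\min\{p\rho^{p-2}|y|^2,\ 2|y|^p\}.$$

Take $y=\sigma(x)z$ and integrate in polar coordinates, with $u=\|\sigma(x)\||z|\ge|y|$:

$$\mathcal L_\sigma V(x)\le c\,\omega\|\sigma(x)\|^\alpha\Big(p\rho^{p-2}\int_0^\rho u^{1-\alpha}du+2\int_\rho^\infty u^{p-1-\alpha}du\Big)\le\frac{p\,q_*}2\|\sigma(x)\|^\alpha\rho^{p-\alpha}.$$

For $|x|>1$ we have $\rho^{2-\alpha}\le2|x|^{2-\alpha}$. Since $\nabla V=p\rho^{p-2}x$, assumption (D) gives

$$\mathcal LV(x)\le p\rho^{p-2}\big(c_1-c_0|x|^{2+r}\big).$$

With $a=pc_0/2$, the right side is at most $-a\rho^{p+r}=-aV^\kappa$ for large $|x|$. By (A), $\mathcal LV$ is locally bounded. Hence, for some $K>0$,

$$\mathcal LV\le a(K-V^\kappa)\quad\text{on }\mathbb R^d. \tag{5}$$

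By Itô's formula, $V(X_t)-\int_0^t\mathcal LV(X_s)\,ds$ is a local martingale. The large jumps can be compensated because $p<\alpha$.

Let $g\in C^1[0,t]$, $h\in C[0,t]$ and $F\in C(\mathbb R^d)$ be nonnegative, and suppose that $g'(s)V+g(s)\mathcal LV+F\le h(s)$ for $s\le t$. The product rule, localization and Fatou's lemma give

$$g(t)P_tV+\int_0^tP_sF\,ds\le g(0)V+\int_0^th(s)\,ds .$$

We apply this three times, using (5).

For (2), take $g=1$, $F=aV^\kappa$ and $h=aK$.

For (3), note that $V^\kappa\ge V$, and take $g=e^{as}$, $F=0$ and $h=aKe^{as}$.

For (4), take $t=1$, $F=0$ and $g=s^k$ with $k=1+p/r$. Put $v=s^{k-1}V$, so that $v^\kappa=s^kV^\kappa$. Then
$$g'V+g\mathcal LV\le kv-av^\kappa+aK .$$
Since $\kappa>1$, the right side has a finite supremum $K_1$ over $v\ge0$. Take $h=K_1$. ∎

## 3. One large jump

**Lemma 2.** *For every $R\ge1$ there are $\eta_R\in(0,1]$ and a probability measure $\nu_R$ such that*

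$$P_1(x,\cdot)\ge\eta_R\,\nu_R\qquad\text{whenever }V(x)\le R .$$

*Proof.* Let $T=\inf\{t>0:|\Delta L_t|>1\}$. This time is exponential with rate $\Lambda=\Pi(|z|>1)$. It is a stopping time for the filtration of $X$, because $\Delta L_t=\sigma(X_{t-})^{-1}\Delta X_t$.

*Before the jump.* Put $M=2e^\Lambda(R+aK)$. If $V(x)\le R$ and $s\le1$, then (2) and Markov's inequality give

$$\mathbb P_x\big(T\ge s,\ V(X_s)\le M\big)\ge e^{-\Lambda}-\frac{R+aK}M=\frac12e^{-\Lambda}. \tag{6}$$

*The jump.* Let $H$ bound $|w|$, $\|\sigma(w)\|$ and $\|\sigma(w)^{-1}\|$ on the ball $\{V\le M\}$. Put $D=\{y:2H<|y|<3H\}$. If $V(w)\le M$ and $y\in D$, then $z=\sigma(w)^{-1}(y-w)$ satisfies $1<|z|<4H^2$. Also $|\det\sigma(w)|\le H^d$. A linear change of variables therefore gives, for every Borel $\varphi\ge0$,

$$\int_{|z|>1}\varphi(w+\sigma(w)z)\,\Pi(dz)\ge\delta\int_D\varphi(y)\,dy\qquad\text{if }V(w)\le M, \tag{7}$$

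where $\delta=2cH^{-d}(4H^2)^{-d-\alpha}$.

*Restarting.* Let $f\ge0$ be bounded and Borel, and let $V(x)\le R$. We use the strong Markov property at $T$, then the compensation formula, and finally (7) and (6):

$$
\begin{aligned}
P_1f(x)&\ge\mathbb E_x\big[P_{1-T}f(X_T);\,T\le1\big]\\
&=\mathbb E_x\sum_{0<s\le1}\mathbf 1_{\{s\le T\}}\mathbf 1_{\{|\Delta L_s|>1\}}\,P_{1-s}f\big(X_{s-}+\sigma(X_{s-})\Delta L_s\big)\\
&=\int_0^1\mathbb E_x\Big[\mathbf 1_{\{s\le T\}}\int_{|z|>1}P_{1-s}f\big(X_s+\sigma(X_s)z\big)\,\Pi(dz)\Big]ds\\
&\ge\frac12e^{-\Lambda}\delta\int_0^1\!\!\int_DP_{1-s}f(y)\,dy\,ds .
\end{aligned}
$$

The third line uses that $\mathbf 1_{\{s\le T\}}$ is predictable and that $X_{s-}=X_s$ for all but countably many $s$.

The last line does not depend on $x$. So the lemma holds with

$$\eta_R=\frac12e^{-\Lambda}\delta|D|,\qquad\nu_R=\frac1{|D|}\int_0^1\!\!\int_DP_s(y,\cdot)\,dy\,ds .$$

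Taking $f=1$ shows that $\eta_R\le1$. ∎

## 4. Proof of the theorem

Let $\xi=\xi^+-\xi^-$ be the Jordan decomposition of a finite signed measure of total mass zero. Each of $\xi^\pm$ has mass $\frac12\|\xi\|$, and so gives the set $\{V\le R\}$ mass at least

$$m=\tfrac12\|\xi\|-|\xi|(V>R).$$

By Lemma 2, both measures $\xi^\pm P_1-m\eta_R\nu_R$ are nonnegative (trivially so if $m<0$). Each has mass $\frac12\|\xi\|-m\eta_R$, and their difference is $\xi P_1$. Therefore

$$\|\xi P_1\|\le(1-\eta_R)\|\xi\|+2\eta_R\,|\xi|(V>R). \tag{8}$$

Combining (8) with $\|\xi\|\le\|\xi-\xi P_1\|+\|\xi P_1\|$ gives

$$\|\xi\|\le\eta_R^{-1}\|\xi-\xi P_1\|+2|\xi|(V>R). \tag{9}$$

**Uniqueness.** Let $\xi$ be the difference of two invariant probability measures. Then $\xi P_1=\xi$, and letting $R\to\infty$ in (9) gives $\xi=0$.

**Existence.** For $n\ge1$ put $\mu_n=\frac1n\int_0^nP_s(0,\cdot)\,ds$. The semigroup property and (2) give

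$$\|\mu_n-\mu_nP_t\|\le\frac{2t}n,\qquad\mu_n(V^\kappa)\le K+\frac1{an}. \tag{10}$$

By (9) and Markov's inequality,

$$\|\mu_n-\mu_j\|\le\eta_R^{-1}\Big(\frac2n+\frac2j\Big)+4\Big(K+\frac1a\Big)R^{-\kappa}.$$

Let $n,j\to\infty$ and then $R\to\infty$. This shows that $(\mu_n)$ is Cauchy in total variation. Its limit $\mu$ is a probability measure, and it is invariant under every $P_t$ by the first bound in (10). The second bound, with truncation of $V^\kappa$ and monotone convergence, gives $\mu(V^\kappa)\le K$.

**Proof of (i).** Let $r\ge0$, so that $\mu(V)\le K$. Fix $R\geq 1$ with $e^{-a}+4K/R<1$, and write $\eta=\eta_R$. For $\xi$ of mass zero with $\|\xi\|_V<\infty$, inequalities (3) and (8) give

$$\|\xi P_1\|_V\le e^{-a}\|\xi\|_V+K\|\xi\|,\qquad\|\xi P_1\|\le(1-\eta)\|\xi\|+\frac{2\eta}R\|\xi\|_V .$$

Hence the norm $N(\xi)=\|\xi\|_V+\frac{2K}\eta\|\xi\|$ satisfies

$$N(\xi P_1)\le\Big(e^{-a}+\frac{4K}R\Big)\|\xi\|_V+\Big(1-\frac\eta2\Big)\frac{2K}\eta\|\xi\|\le e^{-\lambda}N(\xi),$$

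where $e^{-\lambda}=\max\{e^{-a}+4K/R,\ 1-\eta/2\}<1$.

The norm $N$ is equivalent to $\|\cdot\|_V$, and (3) gives $\|\xi P_s\|_V\le(1+K)\|\xi\|_V$ for $0\le s\le1$. Iterating, we obtain

$$\|\xi P_t\|_V\le C_0e^{-\lambda t}\|\xi\|_V\qquad(t\ge0) \tag{11}$$

for a constant $C_0$. Now take $\xi=\delta_x-\mu$, for which $\|\xi\|_V\le(1+K)V(x)$.

**Proof of (ii).** Let $r>0$ and $t\ge1$. Apply (11) at time $t-1$ to $\xi=P_1(x,\cdot)-\mu$. By (4),

$$\|P_t(x,\cdot)-\mu\|\le\|P_t(x,\cdot)-\mu\|_V\le C_0(K_1+K)e^{-\lambda(t-1)}\qquad\text{for all }x .$$

For $t<1$ the left side is at most $2$. This completes the proof. ∎

## Appendix. The process of [13] satisfies (M)

This appendix concerns only the definition of the Markov process, which the statement in [13] takes as given. We use two published facts.

1. Suppose that $b,\sigma,\sigma^{-1}$ are bounded and that $b,\sigma$ are globally Hölder of some order in $((1-\alpha)^+,1)$. Then (1) has a unique weak solution from every starting point [2, Theorem 1.1].

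2. For such coefficients, the laws of weak solutions are exactly the solutions of the martingale problem for $(\mathcal L,C_c^2)$ [6]. Well-posedness of this problem implies that these laws are measurable in $x$ and strong Markov. It also implies well-posedness of the problem stopped on leaving an open set [4, Theorems 4.4.2, 4.4.6 and 4.6.1].

Assume the hypotheses of [13]. Compose $b$ and $\sigma$ with the nearest-point projection onto $\{|x|\le n\}$. By the two facts, the resulting equations define strong Markov families $(\mathbb P^n_x)$. These are consistent up to the exit time $\tau_n$ from $\{|x|<n\}$.

Inequality (5) uses only (A) and (D). Together with Itô's formula stopped at $\tau_n$, it gives

$$\mathbb P_x^n(\tau_n\le t)\le n^{-p}\big(V(x)+aKt\big).$$

Thus the stopped laws extend to a non-explosive law $\mathbb P_x$, which is the unique weak solution of (1). For each $x$ and $t$, we also have $\mathbb P^n_x\to\mathbb P_x$ in total variation on paths restricted to $[0,t]$. In particular, $\mathbb P_x$ is measurable in $x$.

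Finally, let $f$ be bounded and Borel, and let $\tau$ be a stopping time of the coordinate process. The identity

$$\mathbb E^n_x[f(X_t);\,\tau\le t]=\mathbb E^n_x[P^n_{t-\tau}f(X_\tau);\,\tau\le t]$$

passes to the limit, by total variation convergence and the bounded pointwise convergence $P_s^nf\to P_sf$. This is the strong Markov property.
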